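\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hc}{\widehat{\mathbb{C}}}
\newcommand{\uc}{\mathbb{S}^1}
\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\imp}{Imp}
\DeclareMathOperator{\Sym}{Sym}

\title{A short construction of locally connected models\\ for Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blokh, Curry and Oversteegen proved that the connected Julia set of a
polynomial $P$ has a finest monotone map $\ph$ onto a locally connected
continuum, and that $\ph$ extends to a semiconjugacy between $P$ and a
topological polynomial described by an invariant lamination. We give a short
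proof. The main step is to apply the universal property of $\ph$ to $P^{-1}$,
regarded as a continuous map into unordered $d$-tuples. This gives both the
branched covering and the invariance of the lamination, without transfinite
induction or Stoilow's theorem.
\end{abstract}

\section{Introduction}\label{intro}

A complicated dynamical system is often studied through a simpler factor. For
complex polynomials the standard factors come from the circle. Let $P$ be a
polynomial of degree $d\ge 2$ with connected Julia set $J$, and let
$\si(z)=z^d$ on the unit circle $\uc$. When $J$ is locally connected, all
external rays land. Identifying the angles of rays with a common landing point
then gives an \emph{invariant lamination} $\sim$, and $P|_J$ is conjugate to
the map $f_\sim$ which $\si$ induces on $\uc/{\sim}$; see Thurston \cite{thu}
and Douady \cite{dou}.

Without local connectivity one can hope only for a semiconjugacy. Kiwi
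\cite{kiw} constructed one for polynomials with no irrationally neutral
cycles. Blokh, Curry and Oversteegen \cite{bco11} removed this restriction for
connected Julia sets and characterized the resulting model topologically. Our
purpose is to give a simpler proof of their result.

A map is \emph{monotone} if its fibers (point preimages) are connected. A
monotone map $\ph$ of a continuum $Q$ onto a locally connected continuum $Y$ is
\emph{finest} if every monotone map of $Q$ onto a locally connected continuum
has the form $h\circ\ph$ with $h$ monotone. This determines $\ph$ up to a
homeomorphism. A continuum $Q\subset\C$ is \emph{unshielded} if $Q=\partial U$,
where $U$ is the component of $\hc\sm Q$ containing $\infty$. Connected
polynomial Julia sets are examples. We call a bounded component $V$ of
$\hc\sm Q$ \emph{collapsed} if $\ph(\partial V)$ is a point. The topological
half of the result is as follows.

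\begin{thm}[{\cite[Theorem 1]{bco11}}]\label{main1}
Every unshielded continuum $Q$ has a finest map $\ph:Q\to Y$. One can embed $Y$
in $\C$ and extend $\ph$ to a monotone surjection $\ph:\hc\to\hc$ fixing
$\infty$. The extension sends each collapsed domain to a point, and maps the
union of all other components of $\hc\sm Q$ homeomorphically onto $\hc\sm Y$.
\end{thm}

A \emph{topological polynomial} is an orientation preserving branched covering
$g:\hc\to\hc$ with $g^{-1}(\infty)=\{\infty\}$. The \emph{finest lamination}
identifies two angles when their impressions have the same $\ph$-image (see
Subsection~\ref{finest}). The dynamical half is the next theorem.

\begin{thm}[{\cite[Theorem 2]{bco11}}]\label{main2}
Let $P$ be a polynomial of degree $d\ge2$ with connected Julia set $J$. The
finest map of $J$ has a monotone extension $\ph:\hc\to\hc$, one-to-one on the
basin of infinity and on all Fatou domains which are not collapsed, such that
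$\ph\circ P=g\circ\ph$ for a topological polynomial $g$ of degree $d$. The
finest lamination $\sim_P$ of $J$ is $d$-invariant, and $g|_{\ph(J)}$ is
conjugate to $f_{\sim_P}$.
\end{thm}

As in \cite{bco11}, we define $\ph$ by the smallest closed equivalence relation
which collapses every impression, and extend it by Moore's theorem. Minimality
shows quickly that $P$ maps classes \emph{into} classes
\cite[Section 2]{bco13}. The difficulty is to control preimages. In
\cite[Theorem 30]{bco11}, and in the version for disconnected sets
\cite[Theorem 20]{bco13}, the relation is rebuilt by a recursion over all
countable ordinals. Chains of limit continua are lifted at each stage to show
that classes map \emph{onto} classes, and Stoilow's theorem is then applied to
$g$.

Later work has aimed at greater generality. Loridant, Luo and Yang \cite{lly}
constructed finest models of all planar compacta from the so-called
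Sch\"onflies relation, and Luo, Thuswaldner, Yao and Zhang \cite{ltyz} treated
closed surfaces. Closest to our dynamical step is the theorem of Luo, Yang and
Yao \cite{lyy} that branched coverings of the sphere map classes onto classes.
It rests on an analysis of the closure of the Sch\"onflies relation and on a
general lemma about open maps and minimal closed equivalences, which we know in
the form quoted in \cite[Section 2.1]{ltyy}.

Our argument needs no description of the classes. Let $x_1,\dots,x_d$ be the
solutions of $P(x)=y$. The unordered tuple $[\ph(x_1),\dots,\ph(x_d)]$ is
continuous in $y$ and constant on impressions, so by minimality it is constant
on classes. Thus $P^{-1}$ descends to the model for the same reason as $P$
does, and it keeps its multiplicities. The descended map supplies the local
inverses of $g$, and the multiplicities reduce the invariance of $\sim_P$ to a
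count. We also prove directly that $\ph$ is finest, without extending the
competing monotone maps to the sphere. The two substantial results of plane
topology which we quote are the classical theorems of Janiszewski and Moore.
No result of the papers discussed above is used.

The device of viewing the inverse of a branched covering as a map into a
symmetric power is classical; see Dold \cite{dol}. The separate criterion in
\cite{bco11} for the model to be non-degenerate is not considered here.

\section{Laminations on the circle}\label{lam}

We write $(s,t)$ for the open counterclockwise arc from $s$ to $t$, with
$(s,s)=\uc\sm\{s\}$. Following \cite{bco11}, an equivalence relation on $\uc$
is a \emph{lamination} if
\begin{itemize}
\item[(E1)] it is closed as a subset of $\uc\times\uc$, and
\item[(E2)] distinct classes have disjoint convex hulls.
\end{itemize}
It is \emph{$d$-invariant} if, for every class $A$,
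\begin{itemize}
\item[(D1)] $\si(A)$ is a class,
\item[(D2)] $\si^{-1}(A)$ is a union of classes, and
\item[(D3)] if $|A|\ge3$ and $(s,t)$ is a component of $\uc\sm A$, then
$(\si(s),\si(t))$ is a component of $\uc\sm\si(A)$.
\end{itemize}

Invariance can be checked by counting. This is similar in spirit to the use of
sibling leaves in \cite{bmov}.

\begin{lem}\label{count}
Suppose that $\si$ maps each class of a lamination into a class, and that for
each class $A$ the number $|A\cap\si^{-1}(\be)|$ depends only on the class of
$\be$. Then the lamination is $d$-invariant.
\end{lem}

\begin{proof}
Let $B$ be the class containing $\si(A)$. The number $|A\cap\si^{-1}(\be)|$ is
positive for some $\be\in B$, hence for all. This gives (D1), and (D2) follows.

Let $(s,t)$ be as in (D3). By (E2) this arc is a union of classes, so
$n(\be)=|(s,t)\cap\si^{-1}(\be)|$ is constant on $B$. The map $\si$ winds
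$(s,t)$ some $m\ge0$ times around the circle and then along $(\si(s),\si(t))$.
Hence $n(\si(s))=m$, while $n=m+1$ on $(\si(s),\si(t))$. So this arc misses
$B$, and its endpoints lie in $B$.
\end{proof}

\section{The existence of the finest model of an unshielded continuum}
\label{model}

All maps are continuous. We use the following elementary facts about compact
metric spaces \cite{nad}. The quotient by a closed equivalence relation is
compact and metrizable. A surjective map is a quotient map and preserves local
connectivity; if it is monotone, preimages of continua are continua. Every
sequence of subcontinua has a subsequence converging to a continuum in the
Hausdorff metric. The two theorems we quote from plane topology are these.

\begin{thm}[Janiszewski; see {\cite[Section 1.1]{pom}}]\label{jan}
Let $A,B\subset\hc$ be closed sets with $A\cap B$ connected. If two points
outside $A\cup B$ are separated neither by $A$ nor by $B$, then they are not
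separated by $A\cup B$.
\end{thm}

\begin{thm}[Moore \cite{moo}]\label{moore}
Suppose that a closed equivalence relation on $\hc$ has more than one class,
and that each class is connected and has connected complement. Then the
quotient is homeomorphic to $\hc$.
\end{thm}

\subsection{The finest map and the finest lamination}\label{finest}

Theorem~\ref{main1} is trivial for a point, so let $Q=\partial U$ be a
non-degenerate unshielded continuum. Put $\Delta=\{z\in\hc:|z|>1\}$ and take a
conformal isomorphism $\Psi:\Delta\to U$ fixing $\infty$. The \emph{impression}
$\imp(\al)$ of $\al\in\uc$ is the set of limits of sequences $\Psi(z_n)$ with
$z_n\to\al$. Equivalently,
\[
\imp(\al)=\bigcap_{0<r<1}\ol{\Psi(\{z\in\Delta:|z-\al|<r\})}.
\]
Thus impressions are subcontinua of $Q$, and they cover $Q$. The set
$I=\{(\al,x):x\in\imp(\al)\}$ is compact, being the part of the closure of the
graph of $\Psi$ which lies over $\uc$. Another choice of $\Psi$ only rotates
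the angles.

Intersect all closed equivalence relations on $Q$ under which each impression
lies in a single class, and let $\ph:Q\to Y$ be the quotient map of the
resulting relation. The fibers of any map to a metric space form a closed
equivalence relation, so $\ph$ has the following universal property.
\begin{itemize}
\item[(U)] \emph{A map from $Q$ to a metric space which is constant on each
impression is constant on each fiber of $\ph$.}
\end{itemize}
Let $\Phi(\al)$ be the point $\ph(\imp(\al))$. The next lemma corresponds to
\cite[Lemmas 13 and 17]{bco11}, and its proof is essentially the same.

\begin{lem}\label{mono}
The map $\ph$ is monotone, $\Phi:\uc\to Y$ is continuous and onto, and $Y$ is
a locally connected continuum.
\end{lem}

\begin{proof}
Call two points equivalent if they lie in a continuum on which $\ph$ is
constant. This equivalence relation is closed, because $\ph$ is constant on a
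Hausdorff limit of such continua. Each impression lies in one of its classes.
By minimality so does each fiber of $\ph$, and hence fibers are connected.

The graph of $\Phi$ is the compact set $(\mathrm{id}\times\ph)(I)$, so $\Phi$
is continuous. It is onto since impressions cover $Q$. Therefore
$Y=\Phi(\uc)$ is a locally connected continuum.
\end{proof}

The next observation will give both that $\ph$ is finest and that (E2) holds.

\begin{lem}\label{sep}
Let $E\subset Q$ be a continuum, and let $\Gamma\subset U$ be such that
$\Gamma\cup E$ is closed. Then a connected set $Z\subset\hc\sm(\Gamma\cup E)$
meets at most one component of $U\sm\Gamma$.
\end{lem}

\begin{proof}
Two points of $Z\cap U$ are separated neither by $\Gamma\cup E$ nor by $Q$, and
these two closed sets intersect in $E$. By Theorem~\ref{jan} the points lie in
one component of $\hc\sm(\Gamma\cup Q)$. This component is contained in
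$U\sm\Gamma$.
\end{proof}

We now adapt the length--area proof of Carath\'eodory's continuity theorem
\cite[Chapter 2]{pom}. A related statement for the Sch\"onflies relation
appears in \cite[Section 2]{lyy}.

\begin{lem}\label{collapse}
A monotone map $\psi$ of $Q$ onto a locally connected continuum is constant on
each impression. Consequently $\ph$ is the finest map of $Q$.
\end{lem}

\begin{proof}
Fix $\al$. For $0<r<1$ let $\ell(r)$ be the length of the open arc
$C_r=\Psi(\{z\in\Delta:|z-\al|=r\})$. By the Cauchy--Schwarz inequality,
\[
\int_0^1\frac{\ell(r)^2}{r}\,dr\le
2\pi\operatorname{area}\Psi(\{1<|z|<2\})<\infty .
\]
Hence there are $r_n\to0$ with $\ell(r_n)\to0$. After passing to a subsequence,
the arcs $C_{r_n}$ converge to a point $p\in Q$. We show that a point $x\in Q$
with $\psi(x)\ne\psi(p)$ cannot lie in $\imp(\al)$.

By local connectivity, $\psi(p)$ has a closed connected neighborhood missing
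$\psi(x)$. Its preimage $E$ is a continuum which misses $x$ and is a
neighborhood of $p$ in $Q$. Choose a closed disk $D$ centered at $x$ and
missing $E$. As $x\in\partial U$, we can join $D$ to $\infty$ by an arc in $U$.
The union $Z$ of $D$ and this arc is a continuum missing $E$. For large $n$,
the set $\ol{C_{r_n}}$ misses $Z$ and meets $Q$ only inside $E$. By
Lemma~\ref{sep}, the only component of $U\sm C_{r_n}$ which $Z$ meets is the
one containing $\infty$. So $D$ misses $\Psi(\{z\in\Delta:|z-\al|<r_n\})$, and
$x\notin\imp(\al)$.

Now (U) gives a map $h$ with $\psi=h\circ\ph$. Its fibers
$h^{-1}(y)=\ph(\psi^{-1}(y))$ are connected.
\end{proof}

Define $\al\sim_Q\be$ if $\Phi(\al)=\Phi(\be)$. By Lemma~\ref{collapse}, this
relation refines the relation $\psi(\imp(\al))=\psi(\imp(\be))$ given by any
monotone map $\psi$ onto a locally connected continuum. It is called the
\emph{finest lamination} of $Q$.

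\begin{lem}\label{unlinked}
The relation $\sim_Q$ is a lamination.
\end{lem}

\begin{proof}
Continuity of $\Phi$ gives (E1). If (E2) fails, there are crossing chords
$\al\al'$ and $\be\be'$ with
$\Phi(\al)=\Phi(\al')=u\ne v=\Phi(\be)=\Phi(\be')$. The ray
$R_\theta=\Psi(\{r\theta:1<r<\infty\})$ accumulates on $Q$, and does so only
within $\imp(\theta)$. Hence Lemma~\ref{sep} applies to
\[
E=\ph^{-1}(u),\qquad \Gamma=R_\al\cup\{\infty\}\cup R_{\al'},\qquad
Z=R_\be\cup\ph^{-1}(v)\cup R_{\be'} .
\]
But $R_\be$ and $R_{\be'}$ lie in different components of $U\sm\Gamma$, a
contradiction.
\end{proof}

\subsection{The extension to the sphere}\label{ext}

As in \cite[Lemma 15]{bco11}, we fill in the fibers.

\begin{proof}[Proof of Theorem~\ref{main1}]
Only the extension remains to be constructed. For a fiber $F$ of $\ph$, let the
\emph{hull} $T(F)$ be the union of $F$ and the bounded components of
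$\hc\sm F$. It is a continuum with connected complement. A bounded component of
$\hc\sm F$ is open and misses $U$, so it misses $Q=\partial U$. These
components are therefore exactly the bounded components $V$ of $\hc\sm Q$ with
$\partial V\subset F$. It follows that the hulls are pairwise disjoint. The
complement of their union is the open set $W$ formed by $U$ and the bounded
domains which are not collapsed.

Partition $\hc$ into the hulls and the points of $W$. To see that this relation
is closed, let $x_n,x_n'\in T(F_n)$ converge to $x,x'$. We may assume that
$\ph(F_n)\to y$, and we put $F=\ph^{-1}(y)$. If $x\notin T(F)$, then a small
closed disk about $x$, joined to $\infty$ by a suitable arc, is a continuum
missing $F$. For large $n$ this continuum misses $F_n$, and hence $T(F_n)$,
which contradicts $x_n\to x$. So $x\in T(F)$, and likewise $x'\in T(F)$.

By Theorem~\ref{moore} we may identify the quotient with $\hc$ so that the
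quotient map fixes $\infty$. This map is monotone. On $Q$ it has the same
fibers as $\ph$, so it embeds $Y$ in $\C$ and extends $\ph$. Since $W$ is open
and consists of one-point fibers, it is mapped homeomorphically onto
$\hc\sm Y$.
\end{proof}

\section{The finest model of a Julia set inherits the dynamics}\label{dyn}

Now let $Q=J$, write $\sim_P$ for $\sim_J$, and let $\ph:\hc\to\hc$ be the
extension just constructed. We recall some standard facts \cite{mil}. The
domain $U$ is the basin of infinity, and $\Psi$ can be chosen so that
$P(\Psi(z))=\Psi(z^d)$. Each bounded Fatou domain $V$ is simply connected, so
$\partial V$ is connected. Its image is a bounded Fatou domain with
$\partial P(V)=P(\partial V)$, and its preimage consists of at most $d$ bounded
Fatou domains.

Let $\Sym^d\hc$ be the space of unordered $d$-tuples $[x_1,\dots,x_d]$ of
points of $\hc$, repetitions allowed. The distance between two tuples is the
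minimum, over all matchings of their entries, of the largest spherical distance
between matched entries. The solutions $x_1,\dots,x_d$ of $P(x)=y$, listed with
multiplicity, form a tuple which depends continuously on $y\in\hc$. So we have
a continuous map
\[
N:\hc\to\Sym^d\hc,\qquad N(y)=[\ph(x_1),\dots,\ph(x_d)].
\]

\begin{lem}\label{onimp}
Let $y\in\imp(\be)$ and $\si^{-1}(\be)=\{\al_1,\dots,\al_d\}$. Then
\[
\ph(P(y))=\Phi(\si(\be))\qquad\text{and}\qquad
N(y)=[\Phi(\al_1),\dots,\Phi(\al_d)].
\]
\end{lem}

\begin{proof}
Take $z_n\to\be$ with $\Psi(z_n)\to y$. Then
$P(y)=\lim\Psi(z_n^d)\in\imp(\si(\be))$, which gives the first formula. Number
the $d$-th roots $w_{n,j}$ of $z_n$ so that $w_{n,j}\to\al_j$. The points
$\Psi(w_{n,j})$ are the $d$ preimages of $\Psi(z_n)$ under $P$. For fixed $j$
they accumulate only in $\imp(\al_j)$, so $\ph(\Psi(w_{n,j}))\to\Phi(\al_j)$.
The second formula follows by continuity of $N$.
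\end{proof}

\begin{lem}\label{descend}
There are maps $g:\hc\to\hc$ and $G:\hc\to\Sym^d\hc$ with
\[
g\circ\ph=\ph\circ P\qquad\text{and}\qquad G\circ\ph=N .
\]
For every $v\in\hc$, the set of entries of $G(v)$ is $g^{-1}(v)$.
\end{lem}

\begin{proof}
By Lemma~\ref{onimp} and (U), both $\ph\circ P$ and $N$ are constant on each
fiber $F$ of $\ph|_J$. Let $V$ be a bounded Fatou domain with
$\partial V\subset F$. Then $\ph(\partial P(V))=\ph(P(\partial V))$ is a point.
So $P(V)$ is collapsed, and $\ph\circ P$ is constant on $\ol V$. If $V'$ is a
component of $P^{-1}(V)$, then $\ph(\partial V')$ is a connected subset of the
finite set of entries of $N(F)$. So $V'$ is collapsed too. Hence $N$ takes
finitely many values on $V$, and by continuity it is constant on $\ol V$.

Both maps are therefore constant on each hull $T(F)$, and so they factor
through the quotient map $\ph$. This defines $g$ and $G$. If $v=\ph(y)$, an
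entry of $G(v)$ has the form $\ph(x)$ with $P(x)=y$, and $g(\ph(x))=v$.
Conversely, if $g(\ph(x))=v$, then $G(v)=N(P(x))$ has $\ph(x)$ as an entry.
\end{proof}

\begin{lem}\label{branched}
The map $g$ is a topological polynomial of degree $d$.
\end{lem}

\begin{proof}
Let $S$ be the finite set of critical values of $P$, including $\infty$. Take
$v\notin\ph(S)$ and a point $y$ in $T=\ph^{-1}(v)$. Since $\hc\sm T$ is open
and connected, it contains a continuum $X\supset S$. The component $\Omega$ of
$\hc\sm X$ containing $T$ is simply connected and has no critical values. So
the $d$ preimages of $y$ lie in different components of $P^{-1}(\Omega)$. The
$\ph$-fibers through these preimages are connected and lie in
$\ph^{-1}(g^{-1}(v))=P^{-1}(T)\subset P^{-1}(\Omega)$. They are therefore
distinct, which means that $G(v)$ has $d$ distinct entries.

By continuity of $G$, its entries near $v$ are $d$ continuous inverse branches
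of $g$ with values in disjoint open sets, and they account for all preimages.
Thus $g$ is a $d$-sheeted covering over $\hc\sm\ph(S)$.

Let $u$ be one of the finitely many points of $g^{-1}(\ph(S))$. Take a small
open disk $D$ about $g(u)$, and let $O$ be the component of $g^{-1}(D)$
containing $u$. Then $O\sm\{u\}\to D\sm\{g(u)\}$ is a connected finite covering
of a punctured disk, so it is equivalent to some $z\mapsto z^k$. Hence $g$ is a
branched covering of degree $d$. It preserves orientation because it is
conjugate to $P$ on $\ph(U)$. Finally, $g^{-1}(\infty)=\{\infty\}$ because
$G(\infty)=[\infty,\dots,\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The claims about $\ph$ and $g$ on the sphere follow from Theorem~\ref{main1}
and Lemmas~\ref{descend} and~\ref{branched}. In terms of $g$ and $G$,
Lemma~\ref{onimp} reads
\[
g(\Phi(\be))=\Phi(\si(\be)),\qquad
G(\Phi(\be))=[\Phi(\al_1),\dots,\Phi(\al_d)].
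\]
By the first identity the diagram
\[
\begin{CD}
J @>{\ph}>> \ph(J) @<{\Phi}<< \uc\\
@V{P}VV @V{g}VV @VV{\si}V\\
J @>{\ph}>> \ph(J) @<{\Phi}<< \uc
\end{CD}
\]
commutes. So $\si$ maps $\sim_P$-classes into classes, and the homeomorphism
$\uc/{\sim_P}\to\ph(J)$ induced by $\Phi$ conjugates $f_{\sim_P}$ to
$g|_{\ph(J)}$.

By the second identity, for a class $A=\Phi^{-1}(u)$ the number
$|A\cap\si^{-1}(\be)|$ equals the number of times $u$ occurs in
$G(\Phi(\be))$. It therefore depends only on the class of $\be$. By
Lemmas~\ref{unlinked} and~\ref{count}, $\sim_P$ is a $d$-invariant lamination.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bco11} A. Blokh, C. Curry, L. Oversteegen, \emph{Locally connected
models for Julia sets}, Adv. Math. \textbf{226} (2011), 1621--1661;
arXiv:0809.3754.

\bibitem{bco13} A. Blokh, C. Curry, L. Oversteegen, \emph{Finitely Suslinian
models for planar compacta with applications to Julia sets}, Proc. Amer. Math.
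Soc. \textbf{141} (2013), 1437--1449.

\bibitem{bmov} A. Blokh, D. Mimbs, L. Oversteegen, K. Valkenburg,
\emph{Laminations in the language of leaves}, Trans. Amer. Math. Soc.
\textbf{365} (2013), 5367--5391.

\bibitem{dol} A. Dold, \emph{Ramified coverings, orbit projections and
symmetric powers}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986),
65--72.

\bibitem{dou} A. Douady, \emph{Descriptions of compact sets in $\C$}, in:
Topological Methods in Modern Mathematics, Publish or Perish (1993), 429--465.

\bibitem{kiw} J. Kiwi, \emph{$\mathbb R$eal laminations and the topological
dynamics of complex polynomials}, Adv. Math. \textbf{184} (2004), 207--267.

\bibitem{lly} B. Loridant, J. Luo, Y. Yang, \emph{A core decomposition of
compact sets in the plane}, arXiv:1712.06300.

\bibitem{ltyy} J. Luo, B. Tan, Y. Yang, X.-T. Yao, \emph{To define the core
entropy for all polynomials having a connected Julia set}, arXiv:2301.12610.

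\bibitem{ltyz} J. Luo, J. Thuswaldner, X.-T. Yao, S. Zhang, \emph{Atoms of
compacta on closed surfaces}, arXiv:2603.27054.

\bibitem{lyy} J. Luo, Y. Yang, X.-T. Yao, \emph{A model for planar compacta and
rational Julia sets}, arXiv:2209.03773.

\bibitem{mil} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed.,
Princeton University Press (2006).

\bibitem{moo} R. L. Moore, \emph{Concerning upper semi-continuous collections
of continua}, Trans. Amer. Math. Soc. \textbf{27} (1925), 416--428.

\bibitem{nad} S. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel
Dekker (1992).

\bibitem{pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer (1992).

\bibitem{thu} W. Thurston, \emph{On the geometry and dynamics of iterated
rational maps}, in: Complex Dynamics: Families and Friends, A K Peters (2009).

\end{thebibliography}
\end{document}
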